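\documentclass{article}
\usepackage[left=3cm,right=3cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PH}{\mathcal{P}}
\newcommand{\QH}{\mathcal{Q}}
\newcommand{\Ld}{L^2_{\mathrm{div}}}
\newcommand{\sg}{\nabla^{\mathrm{s}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
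\DeclareMathOperator*{\esssup}{ess\,sup}

\title{The Osgood threshold for weak-strong uniqueness\\ in stochastic incompressible Euler flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which concave moduli of continuity of the strong solution guarantee pathwise weak-strong uniqueness for the incompressible Euler equations on $\T^d$, $d\ge2$, with \emph{multiplicative} noise. If a finite energy solution has an \emph{Osgood} modulus, with a constant that is almost surely integrable in time, then every dissipative measure-valued martingale solution with the same datum coincides with it. Such a solution also satisfies the energy equality and is the vanishing viscosity limit. It suffices, for instance, that the symmetric gradient lies in $L^1_tL^{\exp}_x$, or the vorticity in $L^1_t\mathrm{BMO}_x$. Conversely, for every concave modulus that is not Osgood, and every smooth spatially homogeneous noise of Nemytskii type with bounded derivatives, weak-strong uniqueness fails for a shear flow with that modulus. The results extend the uniqueness theorem of Chaudhary and Koley and, to our knowledge, are new in the absence of noise as well.
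\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the amount of regularity that makes one solution of the stochastically forced \emph{incompressible Euler system} unique among all finite energy dissipative solutions. The unknowns are the velocity $u$ and the pressure $p$, and the equations are
\begin{equation}\label{E}
\begin{cases}
\D u+\big[\Div(u\otimes u)+\nabla p\big]\,\D t=\sum_{k\ge1}G_k(x,u)\,\D W_k &\text{in }\T^d\times(0,T),\\
\Div u=0&\text{in }\T^d\times(0,T),\\
u(0)=u_0&\text{in }\T^d.
\end{cases}
\end{equation}
Here $\T^d=(\R/\mathbb Z)^d$ with $d\ge2$, the $W_k$ are independent Brownian motions, and the coefficients $G_k$ are Lipschitz in $u$. The precise assumptions are listed in Section~\ref{S2}. They allow additive noise, and also no noise at all.

In the deterministic theory, admissible weak solutions are not unique, as De Lellis and Sz\'ekelyhidi \cite{DS} showed. They do agree with a solution $U$ having the same datum whenever the symmetric gradient $\sg U$ belongs to $L^1_tL^\infty_x$ \cite{Lions,DS}. Brenier, De Lellis and Sz\'ekelyhidi \cite{BDS} extended this to admissible measure-valued solutions in the sense of DiPerna and Majda \cite{DM}. Criteria with unbounded gradient descend from the work of Yudovich \cite{Y63,Y95}, and they require the \emph{competing} solution to have more than finite energy. The result closest to ours is due to De Rosa, Inversi and Stefani \cite{DIS}: two admissible weak solutions $u,U$ with the same datum coincide if $\sg U\in L^1_tL^{\exp}_x$ and both belong to $L^\infty_tL^{p}_x$ for some $p>2$. In a different direction, Galeati \cite{Gal} proved uniqueness among admissible measure-valued solutions for generic planar data in $L^2$.

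On the negative side, Mengual \cite{Men} showed that weak-strong uniqueness fails for certain steady vortices of class $C^\gamma$, for each $\gamma<1$. Cheskidov, Zeng and Zhang \cite{CZZ} obtained non-uniqueness for large classes of $C^\gamma$ and $W^{1,p}$ data in every dimension. Hou, Qin, Song and Zhang \cite{HQSZ} recently established a uniqueness--nonuniqueness dichotomy for a family of planar vortex arrays, including uniqueness among bounded admissible solutions. For linear transport and continuity equations, the sharpness of the Osgood condition is the subject of \cite{CKu,LLT}.

For the stochastic system, Glatt-Holtz and Vicol \cite{GV} constructed local pathwise solutions in $W^{m,p}$, $m>d/p+1$. Weak-strong uniqueness was proved for additive noise by Breit and Moyo \cite{BM} and by Hofmanov\'a, Zhu and Zhu \cite{HZZ}, and for additive and transport noise by Gess and Lasarzik \cite{GL}. Nonlinear multiplicative noise was treated by Chaudhary and Koley \cite{CK}, whose paper is our starting point. They introduced dissipative measure-valued martingale solutions of \eqref{E} and constructed them on $\T^3$ as limits, for $\varepsilon\to0$, of solutions to
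\begin{equation}\label{NS}
\D u+\big[\Div(u\otimes u)+\nabla p\big]\,\D t=\varepsilon\Delta u\,\D t+\sum_{k\ge1}G_k(x,u)\,\D W_k,\qquad \Div u=0.
\end{equation}
They then showed that these solutions agree with the solution of \cite{GV} during its lifespan. As far as we know, all existing stochastic weak-strong uniqueness results for Euler need at least a bounded symmetric gradient.

Our first aim is to replace this requirement by
\begin{equation}\label{intro}
|U(t,x)-U(t,y)|\le a(t)\,\omega(|x-y|),\qquad a\in L^1(0,T)\ \text{ a.s.},\qquad \int_0^1\frac{\D r}{\omega(r)}=\infty,
\end{equation}
with $\omega$ an arbitrary concave modulus. In fact we use a weaker condition, which also covers $\sg U\in L^1_tL^{\exp}_x$. The competitor may oscillate and concentrate. No moment bound, energy inequality, or regularity of the initial datum is assumed for $U$. Without noise, this removes the $L^\infty_tL^p_x$ assumption of \cite{DIS} from both solutions, admits measure-valued competitors, and passes from the logarithm to every Osgood modulus.

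Our second aim is to show that the Osgood condition is necessary. For each concave non-Osgood $\omega$ we give a shear flow with modulus $\omega$ from which a second dissipative solution departs at once, through a layer whose width solves $\dot r=\kappa\,\omega(r)$, $r(0)=0$. The construction is modelled on the vortex sheet subsolution of Sz\'ekelyhidi \cite{Sz}; see also \cite{BSW,Men}.

The main difficulty is that a concentration measure cannot be integrated against an unbounded gradient, so Yudovich's interpolation argument is unavailable. We compare the measure-valued solution with a mollification $U_\ell$ of $U$. Mollified relative energies appear in \cite{FGJ,GJ,DIS}, and the balance between a logarithmic Lipschitz constant and a small error is familiar from the planar inviscid limit \cite{Chemin}. Here we do not let $\ell\to0$ in the relative energy inequality. We use it at a sequence of fixed scales instead, which requires three steps.
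\begin{enumerate}[(i)]
\item The locality of the energy flux, in the spirit of \cite{CET,CCFS}, and the Osgood condition give the energy equality for $U$.
\item Since $a$ is only integrable, \eqref{intro} gives no immediate uniform bound on the energy of $U$ below scale $\ell$. We show that this energy is nevertheless bounded by a power of $\ell$, uniformly in time, on a random set of scales which still carries a divergent Osgood sum.
\item At each such scale, raising the relative energy from a level $\delta$ to $\sqrt\delta$ uses up a definite part of $\int a\,\D t$, except on an event of small probability. These parts add up to infinity.
\end{enumerate}

Section~\ref{S2} fixes the framework and states the results. Section~\ref{S3} proves the energy equality. Section~\ref{S4} derives the relative energy inequality and proves uniqueness and stability. Section~\ref{S5} contains the counterexamples.

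\section{Technical Framework and Main Results}\label{S2}

The horizon $T>0$ is fixed. The letter $C$ denotes deterministic constants that do not depend on scale parameters or on the viscosity.

\subsection{Analytic framework}

We write $\|\cdot\|_p$ for the norm of $L^p(\T^d)$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and inner product of $L^2(\T^d)$. Matrices carry the Frobenius norm. The space of divergence free fields in $L^2$ is $\Ld$, the orthogonal projection onto it is $\PH$, and $\QH=I-\PH$. We put $\sg v=\frac12(\nabla v+\nabla v^{\mathsf T})$.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. It is \emph{Osgood} if $\int_0^1\D r/\omega(r)=\infty$. For $0<\ell\le1$ set
\[
\Theta(\ell)=\omega(\ell)/\ell,\qquad \Lambda(\ell)=\log(e/\ell).
\]
Then $\Theta$ is nonincreasing, $\Theta\ge1$, and $\Theta(\ell/2)\le2\Theta(\ell)$. We mollify with the heat kernel:
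\[
v_\ell=e^{\ell^2\Delta}v=\int_{\R^d}\rho_\ell(h)\,v(\cdot-h)\,\D h,\qquad \rho_\ell(h)=(4\pi\ell^2)^{-d/2}e^{-|h|^2/4\ell^2}.
\]
Regularity will be measured by
\begin{equation}\label{seminorm}
[v]_\omega=\sup_{0<\ell\le1}\frac{\ell\,\|\sg v_\ell\|_\infty+\|v-v_\ell\|_\infty}{\omega(\ell)}\in[0,\infty].
\end{equation}
This functional is lower semicontinuous on $L^2$, hence Borel. We also write $[v]_{C^\omega}$ for the least constant $A$ such that $|v(x)-v(y)|\le A\,\omega(|x-y|)$ for all $x,y$.

With $S=\sg v$ one has the classical identity $\partial_j\partial_kv_i=\partial_jS_{ik}+\partial_kS_{ij}-\partial_iS_{jk}$. Since $\partial_\ell v_\ell=2\ell\Delta v_\ell$ and $v_\ell=e^{3\ell^2\Delta/4}v_{\ell/2}$, it follows that
\begin{equation}\label{korn}
\|\partial_\ell v_\ell\|_\infty+\ell\,\|\nabla\partial_\ell v_\ell\|_\infty\le C\|\sg v_{\ell/2}\|_\infty .
\end{equation}

\begin{Lemma}\label{examples}
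Let $v\in\Ld$.
\begin{enumerate}[(a)]
\item For every modulus, $[v]_\omega\le C[v]_{C^\omega}$.
\item If $\int_0^\ell\Theta(r)\,\D r\le C\omega(\ell)$ for $0<\ell\le1$, then $[v]_\omega\le C\sup_{0<\ell\le1}\|\sg v_\ell\|_\infty/\Theta(\ell)$.
\item If $\omega(r)=r\log(e/r)$ on $(0,1]$, then $[v]_\omega\le C\sup_{p\ge2}p^{-1}\|\sg v\|_p$. In particular $[v]_\omega\le C\|\sg v\|_{L^{\exp}}$ and $[v]_\omega\le C\|\curl v\|_{\mathrm{BMO}}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), write $v_\ell-v$ and $\nabla v_\ell$ as integrals of $v(\cdot-h)-v$ against $\rho_\ell$ and $\nabla\rho_\ell$, and use $\omega(|h|)\le(1+|h|/\ell)\,\omega(\ell)$. For (b), integrate \eqref{korn} over $(0,\ell)$. In (c) the hypothesis of (b) holds, and we apply $\|\sg v_\ell\|_\infty\le C\ell^{-d/p}\|\sg v\|_p$ with $p=2\Lambda(\ell)$. The supremum in (c) is equivalent to the $L^{\exp}$ norm. The last bound follows from the boundedness of Riesz transforms on BMO and the John--Nirenberg inequality.
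\end{proof}

\subsection{Stochastic framework}

Let $(\Omega,\mathbb F,(\mathbb F_t)_{t\ge0},\p)$ be a stochastic basis with a complete right-continuous filtration, carrying independent $(\mathbb F_t)$-Brownian motions $W=(W_k)_{k\ge1}$. We assume throughout that $G_k:\T^d\times\R^d\to\R^d$ satisfy, for some $D_0>0$ and $\alpha\in(0,1]$,
\begin{align}
\sum_k|G_k(x,\xi)|^2&\le D_0(1+|\xi|^2),\label{G1}\\
\sum_k|G_k(x,\xi)-G_k(y,\eta)|^2&\le D_0\big(|\xi-\eta|^2+(1+|\xi|^2)|x-y|^\alpha\big).\label{G2}
\end{align}
For coefficients independent of $x$ these are the growth and Lipschitz conditions of \cite{CK}. We abbreviate $G_k(\cdot,v(\cdot))$ to $G_k(v)$.

\subsection{Pathwise solutions of the Euler system}

\begin{Definition}[$\omega$-regular pathwise solution]\label{def:strong}
A pair $(U,\tau)$ is a \emph{weak pathwise solution} of \eqref{E} if
\begin{enumerate}[(a)]
\item $\tau\le T$ is a stopping time, and $U=U(\cdot\wedge\tau)$ is adapted with paths in $C_w([0,T];\Ld)$;
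\item for every smooth divergence free $\varphi$, almost surely and for all $t$,
\[
(U(t),\varphi)=(U(0),\varphi)+\int_0^{t\wedge\tau}\!\!\int_{\T^d}U\otimes U:\nabla\varphi\,\D x\,\D s+\sum_k\int_0^{t\wedge\tau}(G_k(U),\varphi)\,\D W_k .
\]
\end{enumerate}
It is \emph{$\omega$-regular} if, in addition, $\int_0^\tau[U(t)]_\omega\,\D t<\infty$ almost surely.
\end{Definition}

The local solutions of \cite{GV} are $\omega$-regular with $\omega(r)=r$.

\subsection{Measure-valued martingale solutions}

We use the solution concept of \cite{CK}, in a form that covers \eqref{E} and \eqref{NS} together.

\begin{Definition}[Dissipative measure-valued martingale solution]\label{def:mv}
A \emph{dissipative measure-valued martingale solution with viscosity} $\varepsilon\ge0$ consists of the following progressively measurable objects: a Young measure $\V_{t,x}$ on $\R^d$, a defect $\mathcal D(t)\ge0$, a symmetric matrix valued measure $\mu_C(t)$ on $\T^d$, and a real measure $\mu_D(t)$ on $\T^d$. With $\overline G_k=\langle\V_{t,x};G_k(x,\cdot)\rangle$, we require the following almost surely.
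\begin{enumerate}[(a)]
\item The function $\int\langle\V_{t,x};|\xi|^2\rangle\,\D x+\mathcal D(t)$ belongs to $L^\infty(0,T)$. For a.e.\ $t$ the barycenter $\langle\V_{t,\cdot};\xi\rangle$ equals $u(t)$, where $u$ is adapted with paths in $C_w([0,T];\Ld)$.
\item For a deterministic constant $C_*$ and a.e.\ $t$, $\ |\mu_C(t)|(\T^d)+|\mu_D(t)|(\T^d)\le C_*\mathcal D(t)$.
\item There is a continuous $H^{-1}_{\mathrm{div}}$-valued local martingale $M$, $M(0)=0$, such that for all $t$, $k$ and smooth divergence free $\varphi$,
\begin{gather*}
(u(t)-u(0),\varphi)=\int_0^t\Big[\int\langle\V;\xi\otimes\xi\rangle:\nabla\varphi\,\D x+\int\nabla\varphi:\D\mu_C+\varepsilon(u,\Delta\varphi)\Big]\D s+(M(t),\varphi),\\
\langle\!\langle (M,\varphi),W_k\rangle\!\rangle_t=\int_0^t(\overline G_k,\varphi)\,\D s .
\end{gather*}
\item There is a continuous real local martingale $N$, $N(0)=0$, such that
\begin{equation}\label{energyineq}
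\frac12\int\langle\V_{t,x};|\xi|^2\rangle\,\D x+\mathcal D(t)\le\mathcal E(t)\qquad\text{for a.e. }t,
\end{equation}
where
\[
\mathcal E(t)=\frac12\|u(0)\|^2+\frac12\int_0^t\Big[\sum_k\Big(\int\langle\V;|G_k|^2\rangle\,\D x-\|\QH\overline G_k\|^2\Big)+\mu_D(\T^d)\Big]\D s+N(t).
\]
\end{enumerate}
When $\varepsilon=0$ we speak of a solution of \eqref{E}.
\end{Definition}

\begin{Remark}\label{conventions}
Compared with \cite{CK}, we impose no moment bounds, and we ask for the energy inequality only from time zero. On the other hand, we ask that $\mu_C$ be symmetric and that (b) hold for a.e.\ $t$, whereas \cite{CK} states (b) integrated over $(0,t)$. The solutions constructed in \cite{CK} have both properties, because $\mu_C$ and $\mu_D$ are the concentration defects of $u\otimes u$ and $\sum_k|G_k(u)|^2$. Neither property is needed for the strong solutions considered there; see Remark~\ref{literal}.

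The case $\V=\delta_u$, $\mathcal D=0$ includes the finite energy weak martingale solutions of \eqref{NS}. For $G=0$ the definition includes admissible weak solutions and the periodic version of the admissible measure-valued solutions of \cite{BDS}.
\end{Remark}

\subsection{Statements of main results}

In the first three theorems, $\omega$ is an Osgood modulus and $(U,\tau)$ is an $\omega$-regular weak pathwise solution of \eqref{E}. All solutions are defined on the same basis and driven by the same $W$.

\begin{Theorem}[\textbf{Energy Equality}]\label{thm:energy}
Almost surely $U\in C([0,T];\Ld)$ and, for all $t$,
\begin{equation}\label{EE}
\|U(t)\|^2=\|U(0)\|^2+\sum_k\int_0^{t\wedge\tau}\|\PH G_k(U)\|^2\,\D s+2\sum_k\int_0^{t\wedge\tau}(U,G_k(U))\,\D W_k .
\end{equation}
\end{Theorem}

The next statement is the main result of the paper.

\begin{Theorem}[\textbf{Weak-Strong Uniqueness Under The Osgood Condition}]\label{thm:wsu}
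Consider a dissipative measure-valued martingale solution of \eqref{E} with $u(0)=U(0)$ almost surely. Then, almost surely, $u(t)=U(t)$ for all $t\in[0,\tau]$, and
\[
\V_{t,x}=\delta_{U(t,x)},\qquad \mathcal D(t)=0,\qquad \mu_C(t)=0,\qquad\mu_D(t)=0
\]
for a.e.\ $(t,x)\in(0,\tau)\times\T^d$.
\end{Theorem}

We obtain it from a stability result, which contains the inviscid limit.

\begin{Theorem}[\textbf{Stability And Vanishing Viscosity}]\label{thm:stab}
Consider dissipative measure-valued martingale solutions, indexed by $j$, with viscosities $\varepsilon_j\to0$ and a common constant $C_*$. If $\|u^j(0)-U(0)\|\to0$ in probability, then
\[
\sup_{t\le\tau}\|u^j(t)-U(t)\|^2+\esssup_{t<\tau}\Big(\int\langle\V^j_{t,x};|\xi-U|^2\rangle\,\D x+\mathcal D^j(t)\Big)\longrightarrow0\quad\text{in probability}.
\]
\end{Theorem}

Lemma~\ref{examples} turns these into the following concrete criteria.

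\begin{Corollary}
The conclusions of Theorems \ref{thm:energy}--\ref{thm:stab} hold for every weak pathwise solution for which, almost surely,
\[
\int_0^\tau\|\sg U\|_{L^{\exp}}\,\D t<\infty\qquad\text{or}\qquad\int_0^\tau\|\curl U\|_{\mathrm{BMO}}\,\D t<\infty .
\]
They also hold if $\int_0^\tau[U]_{C^\omega}\,\D t<\infty$ almost surely for some Osgood modulus $\omega$.
\end{Corollary}

We now turn to the converse. Given any modulus $\omega$, let $f$ be the odd $1$-periodic function with $f(y)=\omega(\min\{y,\frac12-y\})$ on $[0,\frac12]$, and put
\[
u_0^\omega(x)=f(x_d)\,e_1 .
\]
Since $\omega$ is subadditive, $[u_0^\omega]_{C^\omega}\le2$.

\begin{Theorem}[\textbf{Sharpness}]\label{thm:sharp}
Let $\omega$ be a modulus, and let $G_k=G_k(\xi)$ be $C^2$ functions with
\begin{equation}\label{G3}
\sum_k|G_k(0)|^2+\sup_\xi\sum_k\big(|\nabla G_k(\xi)|^2+|\nabla^2G_k(\xi)|^2\big)<\infty .
\end{equation}
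The following hold on any stochastic basis.
\begin{enumerate}[(a)]
\item There is a weak pathwise solution $(U,T)$ with $U(0)=u_0^\omega$ and $\sup_{t\le T}[U(t)]_{C^\omega}<\infty$ almost surely.
\item If $\omega$ is not Osgood, there is a dissipative measure-valued martingale solution of \eqref{E} with $u(0)=u_0^\omega$ such that $\p(u=U\text{ on }[0,t])=0$ for every $t\in(0,T]$.
\item If $\omega$ is not Osgood and $G_k(\xi)=\gamma_k\xi$ with $\sum_k\gamma_k^2<\infty$, possibly all zero, there are infinitely many weak pathwise solutions $(u,T)$ with datum $u_0^\omega$ which are almost surely bounded and satisfy Definition~\ref{def:mv} with $\V=\delta_u$ and $\mathcal D=0$.
\end{enumerate}
\end{Theorem}

Together with Theorem~\ref{thm:wsu}, this gives a dichotomy for every noise satisfying \eqref{G3}: \emph{the dissipative measure-valued martingale solution with datum $u_0^\omega$ is unique if and only if $\omega$ is Osgood.} For example, if $\omega(r)$ is comparable to $r\log^\beta(1/r)$ near zero, $\beta\ge0$, uniqueness holds exactly when $\beta\le1$. The solutions in (b) and (c) also satisfy the energy inequality between positive times, as required in \cite{CK}. For nonlinear noise the second solution carries a concentration measure, and we do not claim that it can be taken to be a weak solution.

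\section{Proof of Theorem~\ref{thm:energy}}\label{S3}

\subsection{Commutator bounds}

For $v\in L^2(\T^d;\R^d)$ and $0<\ell\le1$, define the commutator, the energy below scale $\ell$, and the flux by
\[
R_\ell(v)=(v\otimes v)_\ell-v_\ell\otimes v_\ell,\qquad \sigma_\ell(v)=\|v\|^2-\|v_\ell\|^2,\qquad \Pi_\ell(v)=\int R_\ell(v):\nabla v_\ell\,\D x .
\]
Expanding the products gives
\begin{align}
R_\ell(v)(x)&=\frac12\iint\rho_\ell(x-y)\rho_\ell(x-z)\,(v(y)-v(z))\otimes(v(y)-v(z))\,\D y\,\D z,\label{Rformula}\\
\sigma_\ell(v)&=\int\tr R_\ell(v)\,\D x=\frac12\int_{\R^d}\rho_{\sqrt2\ell}(h)\,\|v(\cdot+h)-v\|^2\,\D h .\label{sformula}
\end{align}
Thus $R_\ell(v)$ is symmetric and nonnegative. The quadratic form $\sigma_\ell$ has Fourier symbol $1-e^{-8\pi^2\ell^2|k|^2}$, and we denote its bilinear form by $\sigma_\ell(\cdot,\cdot)$. These facts imply
\begin{equation}\label{basic}
|\Pi_\ell(v)|\le\|\sg v_\ell\|_\infty\,\sigma_\ell(v),\qquad \|v-v_\ell\|^2\le\sigma_\ell(v),\qquad \sigma_\ell(\PH v)\le\sigma_\ell(v).
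\end{equation}
From \eqref{sformula} and \eqref{G2} we also get
\begin{equation}\label{Gsigma}
\sum_k\sigma_\ell(G_k(v))\le D_0\,\sigma_\ell(v)+C(1+\|v\|^2)\,\ell^\alpha .
\end{equation}

\begin{Lemma}\label{comm}
Let $\omega$ be a modulus, $v\in\Ld$, and $1+\|v\|+[v]_\omega\le a<\infty$. Then, for $0<\ell\le1$ and with $C=C(d)$,
\begin{align}
\sigma_\ell(v)^{1/2}&\le Ca\,\omega(\ell)\Lambda(\ell),\label{c1}\\
\|\Div R_\ell(v)\|&\le Ca\,\Theta(\ell)\Lambda(\ell)\,\sigma_\ell(v)^{1/2},\label{c2}\\
\sum_{J\ge1}\frac{|\Pi_{2^{-J}}(v)|}{\Theta(4^{-J})}&\le Ca\,\|v\|^2 .\label{c3}
\end{align}
\end{Lemma}

\begin{proof}
Put $\osc_p(v,\ell)=\sup_{|h|\le\ell}\|v(\cdot+h)-v\|_p$. Then $\|v(\cdot+h)-v\|_p\le(1+|h|/\ell)\osc_p(v,\ell)$ for all $h$. By \eqref{sformula} in one direction and Plancherel's theorem in the other, $\sigma_\ell(v)$ is comparable to $\osc_2(v,\ell)^2$. H\"older's inequality in \eqref{Rformula}, with derivatives falling on the kernels, yields
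\begin{equation}\label{cet}
\|\nabla R_\ell(v)\|\le\frac C\ell\osc_\infty(v,\ell)\osc_2(v,\ell),\qquad
|\Pi_\ell(v)|\le\|R_\ell(v)\|_{3/2}\|\nabla v_\ell\|_3\le\frac C\ell\osc_3(v,\ell)^3 .
\end{equation}

\noindent\textbf{Step 1:} By \eqref{korn},
\begin{equation}\label{korn2}
\|\partial_\ell v_\ell\|_\infty+\ell\|\nabla\partial_\ell v_\ell\|_\infty\le Ca\,\Theta(\ell).
\end{equation}
We integrate over $(\ell,1)$ and use $\|\nabla e^{\Delta}v\|_\infty\le C\|v\|$ to get $\|\nabla v_\ell\|_\infty\le Ca\,\Theta(\ell)\Lambda(\ell)$. Hence
\[
\osc_\infty(v,\ell)\le2\|v-v_\ell\|_\infty+\ell\|\nabla v_\ell\|_\infty\le Ca\,\omega(\ell)\Lambda(\ell).
\]
This gives \eqref{c1} and, with \eqref{cet}, also \eqref{c2}.

\smallskip
\noindent\textbf{Step 2:} For \eqref{c3} the factor $\Lambda$ must be avoided. Let $v^0=e^\Delta v$ and $v^j=v_{2^{-j}}-v_{2^{1-j}}$ for $j\ge1$. Set $n_p(j)=\|v^j\|_p+2^{-j}\|\nabla v^j\|_p$. For $j\ge1$, the multipliers defining $v^j$ and $2^{-j}\nabla v^j$ are bounded by $C\min\{2^{-j}|k|,\,2^j/|k|\}$. This and \eqref{korn2} give
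\[
\sum_{j\ge0}n_2(j)^2\le C\|v\|^2,\qquad n_\infty(j)\le Ca\,2^{-j}\Theta(2^{-j}).
\]
Fix $J\ge1$, put $A=a\,\Theta(4^{-J})$, and write $v=\sum_{j=0}^{2J}v^j+(v-v_{4^{-J}})$. Interpolating between $L^2$ and $L^\infty$,
\[
n_3(j)^3\le CA\,2^{-j}n_2(j)^2\quad(j\le2J),\qquad \|v-v_{4^{-J}}\|_3^3\le A\,4^{-J}\|v\|^2 .
\]
Since $\osc_3(v^j,2^{-J})\le2\min\{1,2^{j-J}\}\,n_3(j)$, we obtain
\[
2^{J/3}\osc_3(v,2^{-J})\le CA^{1/3}\Big(\sum_{j\ge0}2^{-|J-j|/3}n_2(j)^{2/3}+2^{-J/3}\|v\|^{2/3}\Big).
\]
Cubing, and using H\"older's inequality and \eqref{cet},
\[
|\Pi_{2^{-J}}(v)|\le Ca\,\Theta(4^{-J})\Big(\sum_{j\ge0}2^{-|J-j|/3}n_2(j)^2+2^{-J}\|v\|^2\Big).
\]
Division by $\Theta(4^{-J})$ and summation over $J$ prove \eqref{c3}.
\end{proof}

\subsection{Localization}

For the rest of this section and all of Section~\ref{S4}, let
\[
a(t)=1+\|U(t)\|+[U(t)]_\omega,\qquad g_k=G_k(U),\qquad g_{k,\ell}=(g_k)_\ell .
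\]
The process $a$ is progressively measurable with values in $[1,\infty]$. Consider the stopping times
\[
\tau_K=\tau\wedge\inf\Big\{t:\ \|U(t)\|+\int_0^{t\wedge\tau}a\,\D s>K\Big\}.
\]
Weakly continuous paths are bounded, so almost surely $\tau_K=\tau$ for all large $K$. It therefore suffices to prove Theorems \ref{thm:energy}--\ref{thm:stab} for $(U(\cdot\wedge\tau_K),\tau_K)$. Using weak lower semicontinuity at the endpoint, we may and do assume that
\begin{equation}\label{loc}
\sup_{t\le\tau}\|U(t)\|\le K\quad\text{and}\quad\int_0^\tau a\,\D t\le K\qquad\text{on }\{\tau>0\}.
\end{equation}
Constants may now depend on $d,T,D_0,\alpha,C_*$ and $K$.

\subsection{Passing to the limit}

The process $U_\ell$ is a continuous semimartingale in every $H^m(\T^d)$. On $[0,\tau]$ it satisfies
\begin{equation}\label{Ul}
\D U_\ell=-\PH\Div\big(U_\ell\otimes U_\ell+R_\ell(U)\big)\,\D t+\sum_k\PH g_{k,\ell}\,\D W_k .
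\end{equation}
By It\^o's formula,
\begin{equation}\label{EEl}
\|U_\ell(t)\|^2-\|U_\ell(0)\|^2=\int_0^{t\wedge\tau}\Big(2\Pi_\ell(U)+\sum_k\|\PH g_{k,\ell}\|^2\Big)\D s+2\sum_k\int_0^{t\wedge\tau}(U_\ell,g_{k,\ell})\,\D W_k .
\end{equation}
From \eqref{c3} and \eqref{loc},
\[
\sum_{J\ge1}\frac1{\Theta(4^{-J})}\,\E\int_0^\tau|\Pi_{2^{-J}}(U)|\,\D t\le CK^3 .
\]
On the other hand $\int_{4^{-J-1}}^{4^{-J}}\D r/\omega(r)\le\log4/\Theta(4^{-J})$, so the Osgood condition gives $\sum_J1/\Theta(4^{-J})=\infty$. Hence $\E\int_0^\tau|\Pi_\ell(U)|\,\D t\to0$ along a deterministic sequence $\ell\to0$.

By \eqref{G1}, \eqref{loc}, dominated convergence and Doob's inequality, the other two terms on the right of \eqref{EEl} converge in $L^2(\Omega;C[0,T])$ to their counterparts in \eqref{EE}. Along a further subsequence, the right side of \eqref{EEl} thus converges almost surely, uniformly in $t$. The left side converges for every $t$. This proves \eqref{EE}. In particular $\|U(\cdot)\|$ is continuous, so the weakly continuous path $U$ is strongly continuous. \qed

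\section{Weak-Strong Uniqueness Principle for the Euler System}\label{S4}

We keep assumption \eqref{loc}, and fix a solution with viscosity $\varepsilon$ as in Definition~\ref{def:mv}.

\subsection{Relative energy inequality at a fixed scale}

For $v\in\Ld$ define
\[
\mathrm F(t\,|\,v)=\mathcal E(t)-(u(t),v)+\tfrac12\|v\|^2=\big(\mathcal E(t)-\tfrac12\|u(t)\|^2\big)+\tfrac12\|u(t)-v\|^2 .
\]
Using the continuous majorant $\mathcal E$ in place of the energy avoids exceptional times. By \eqref{energyineq}, for a.e.\ $t$ and all $v$,
\begin{equation}\label{coercive}
\frac12\int\langle\V_{t,x};|\xi-v|^2\rangle\,\D x+\mathcal D(t)\le\mathrm F(t\,|\,v).
\end{equation}
Jensen's inequality gives $\mathcal E(t)\ge\frac12\|u(t)\|^2$ for a.e.\ $t$, and weak lower semicontinuity extends this to every $t$. For $t\le\tau$ put
\[
F(t)=\mathrm F(t\,|\,U(t)),\qquad F_\ell(t)=\mathrm F(t\,|\,U_\ell(t)),\qquad \sigma_\ell(t)=\sigma_\ell(U(t)).
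\]
These processes are nonnegative, and they are continuous by Theorem~\ref{thm:energy}. Moreover $F(0)=\frac12\|u(0)-U(0)\|^2$ and, by \eqref{basic},
\begin{equation}\label{compare}
\tfrac12\|u-U\|^2\le F,\qquad F_\ell\le2F+\sigma_\ell,\qquad F\le2F_\ell+\sigma_\ell .
\end{equation}

\begin{Proposition}[Relative Energy]\label{prop:rel}
Let $0<\ell\le1$ and $\varepsilon\le\ell^3$. On $[0,\tau]$ we have $\D F_\ell=B_\ell\,\D t+\D\mathcal M_\ell$, where $\mathcal M_\ell$ is a continuous local martingale and, for a.e.\ $t$,
\begin{equation}\label{rel}
B_\ell\le C_0\,a\,\Theta(\ell)\Big(F_\ell+\Lambda(\ell)^2(\sigma_\ell+\ell^\alpha)\Big).
\end{equation}
The constant $C_0$ depends only on $d,D_0,\alpha,C_*$ and $K$.
\end{Proposition}

\begin{proof}
\textbf{Step 1:} For $m>d/2+1$, the process $u$ is a continuous semimartingale in $H^{-m}_{\mathrm{div}}$ and $U_\ell$ is one in $H^m_{\mathrm{div}}$. It\^o's product rule therefore applies to $(u,U_\ell)$. Let $(\varphi_i)$ be a real trigonometric orthonormal basis of $\Ld$. By Definition~\ref{def:mv}(c) and \eqref{Ul}, the cross variation term is
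\[
\sum_{i,k}(\overline G_k,\varphi_i)(g_{k,\ell},\varphi_i)\,\D t=\sum_k(\overline G_k,\PH g_{k,\ell})\,\D t .
\]
Since $u$ and $U_\ell$ are divergence free,
\[
\int\langle\V;\xi\otimes\xi\rangle:\nabla U_\ell\,\D x-\big(u-U_\ell,\Div(U_\ell\otimes U_\ell)\big)=\int\langle\V;(\xi-U_\ell)\otimes(\xi-U_\ell)\rangle:\sg U_\ell\,\D x .
\]
As in \cite{CK}, the It\^o corrections combine through the identity
\begin{multline*}
\int\langle\V;|G_k|^2\rangle\,\D x-\|\QH\overline G_k\|^2-2(\overline G_k,\PH g_{k,\ell})+\|\PH g_{k,\ell}\|^2\\
=\int\langle\V;|G_k-g_{k,\ell}|^2\rangle\,\D x-\|\QH(\overline G_k-g_{k,\ell})\|^2 .
\end{multline*}
Consequently the drift of $F_\ell=\mathcal E-(u,U_\ell)+\frac12\|U_\ell\|^2$ is
\begin{align*}
B_\ell={}&-\int\langle\V;(\xi-U_\ell)\otimes(\xi-U_\ell)\rangle:\sg U_\ell\,\D x-\int\sg U_\ell:\D\mu_C+\tfrac12\mu_D(\T^d)\\
&+\big(u-U_\ell,\Div R_\ell(U)\big)-\varepsilon(u,\Delta U_\ell)\\
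&+\frac12\sum_k\Big(\int\langle\V;|G_k-g_{k,\ell}|^2\rangle\,\D x-\|\QH(\overline G_k-g_{k,\ell})\|^2\Big).
\end{align*}

\noindent\textbf{Step 2:} We have $\|\sg U_\ell\|_\infty\le a\Theta(\ell)$ and $a\Theta(\ell)\ge1$. By \eqref{coercive} and Definition~\ref{def:mv}(b), the first line is at most $Ca\Theta(\ell)F_\ell$. For the second line, $\|u-U_\ell\|^2\le2F_\ell$, \eqref{c2} and \eqref{loc} give
\begin{gather*}
\big|\big(u-U_\ell,\Div R_\ell(U)\big)\big|\le Ca\Theta(\ell)\big(F_\ell+\Lambda(\ell)^2\sigma_\ell\big),\\
\varepsilon|(u,\Delta U_\ell)|\le C\varepsilon\ell^{-2}K\big(\sqrt{2F_\ell}+K\big)\le C(F_\ell+\ell).
\end{gather*}
In the third line we drop the negative term and write
\[
G_k(x,\xi)-g_{k,\ell}=\big(G_k(x,\xi)-G_k(U_\ell)\big)+\big(G_k(U_\ell)-g_k\big)+\big(g_k-g_{k,\ell}\big).
\]
By \eqref{G2}, \eqref{coercive}, \eqref{basic} and \eqref{Gsigma}, that line is at most $C(F_\ell+\sigma_\ell+\ell^\alpha)$. Adding the bounds proves \eqref{rel}.
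\end{proof}

\subsection{Selection of good scales}

For $n\ge1$ define
\[
\ell_n=e^{-2^n},\qquad \Theta_n=\Theta(\ell_n),\qquad w_n=\frac{2^n}{\Theta_n},\qquad \delta_n=\ell_n^{\alpha/2},\qquad z_n(t)=\Lambda(\ell_n)^2\big(\sigma_{\ell_n}(t)+\ell_n^\alpha\big).
\]
Note that $\delta_{n-1}=\delta_n^{1/2}$. Since $\int_{\ell_{n+1}}^{\ell_n}\D r/\omega(r)\le w_n$, the Osgood condition gives $\sum_nw_n=\infty$. The quantity $z_n$ is the error in \eqref{rel} at scale $\ell_n$. The random set of scales at which it stays small is
\[
\mathcal N=\Big\{n\ge1:\ \max_{t\le\tau}z_n(t)<\delta_n\Big\}.
\]
This set depends only on $(U,\tau)$.

\begin{Proposition}\label{prop:good}
Almost surely on $\{\tau>0\}$, we have $\sum_{n\in\mathcal N}w_n=\infty$.
\end{Proposition}

\begin{proof}
\textbf{Step 1: A bound in both time directions.} Subtracting \eqref{EEl} from \eqref{EE} gives, on $[0,\tau]$,
\[
\D\sigma_\ell=\Big(-2\Pi_\ell(U)+\sum_k\sigma_\ell(\PH g_k)\Big)\D t+2\sum_k\sigma_\ell(U,g_k)\,\D W_k .
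\]
By \eqref{basic}, \eqref{Gsigma} and the Cauchy--Schwarz inequality for $\sigma_\ell(\cdot,\cdot)$,
\[
0\le\sum_k\sigma_\ell(\PH g_k)\le C(\sigma_\ell+\ell^\alpha),\qquad \sum_k\sigma_\ell(U,g_k)^2\le C(\sigma_\ell+\ell^\alpha)^2 .
\]
Apply It\^o's formula to $Y_n=\log(\sigma_{\ell_n}+\ell_n^\alpha)$. By these bounds and the first inequality in \eqref{basic}, its drift is bounded in absolute value by $2\|\sg U_{\ell_n}\|_\infty+C$. Its martingale part $m_n$ has quadratic variation at most $C$.

Doob's inequality gives $\E\sum_n4^{-n}\max_t|m_n|^2<\infty$, so $\max_t|m_n|=o(2^n)$ almost surely. Therefore, almost surely and uniformly in $0\le s\le t\le\tau$,
\begin{equation}\label{twosided}
|Y_n(t)-Y_n(s)|\le2\int_s^t\|\sg U_{\ell_n}\|_\infty\,\D t'+o(2^n).
\end{equation}
The rest of the argument is pathwise. Fix a sample for which \eqref{twosided} holds and $\tau>0$.

\smallskip
\noindent\textbf{Step 2: Splitting the time interval.} Partition $[0,\tau]$ into
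\[
A_n^1=\{a\le\ell_n^{-1/4}\},\qquad A_n^2=\{\ell_n^{-1/4}<a\le\ell_n^{-d}\},\qquad A_n^3=\{a>\ell_n^{-d}\},
\]
and put $\beta_n=\int_{A_n^2}a\,\D t$. A time $t$ lies in $A_n^2$ only if $d^{-1}\log a(t)\le2^n<4\log a(t)$. This holds for at most $1+\log_2(4d)$ values of $n$. Hence $\sum_n\beta_n\le CK$.

On $A_n^3$ we use only the energy bound:
\[
\|\sg U_{\ell_n}\|_\infty\le C\ell_n^{-1-d/2}\|U\|\le CK\ell_n^{-d}\le CKa .
\]
On $A_n^2$ we use $\|\sg U_{\ell_n}\|_\infty\le a\Theta_n$. Together,
\begin{equation}\label{outside}
\int_{[0,\tau]\setminus A_n^1}\|\sg U_{\ell_n}\|_\infty\,\D t\le\Theta_n\beta_n+CK^2 .
\end{equation}

\noindent\textbf{Step 3: Conclusion.} Let
\[
\mathcal N'=\{n:\ \Theta_n\le4^n\ \text{ and }\ 16\beta_n\le\alpha w_n\}.
\]
If $n\notin\mathcal N'$, then $w_n\le2^{-n}+16\beta_n/\alpha$, which is summable. Thus $\sum_{n\in\mathcal N'}w_n=\infty$, and it remains to show that every sufficiently large $n\in\mathcal N'$ lies in $\mathcal N$.

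For such $n$ the set $A_n^1$ is nonempty, because $\tau>0$ and $a$ is finite almost everywhere on $[0,\tau]$. On $A_n^1$, estimate \eqref{c1} gives
\[
\sigma_{\ell_n}\le C\ell_n^{3/2}\,16^n(1+2^n)^2\le\ell_n^\alpha .
\]
By continuity, $Y_n\le-\alpha2^n+\log2$ on the closure of $A_n^1$.

Given $t\in[0,\tau]$, let $s$ be a point of this closure nearest to $t$; it may lie on either side of $t$. The open interval between $s$ and $t$ does not meet $A_n^1$. By \eqref{twosided}, \eqref{outside} and $2\Theta_n\beta_n\le\alpha2^n/8$,
\[
\max_{t\le\tau}Y_n(t)\le-\tfrac78\alpha2^n+o(2^n).
\]
Since $\log z_n=Y_n+2\log(1+2^n)$ and $\log\delta_n=-\frac12\alpha2^n$, it follows that $n\in\mathcal N$ once $n\in\mathcal N'$ is large.
\end{proof}

\subsection{Crossing the levels \texorpdfstring{$\delta_n$}{delta n}}

\begin{Proposition}\label{prop:cross}
Let $p<q$ be integers with $\alpha2^p\ge16$, and let $\varepsilon\le\ell_q^3$. Then
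\begin{equation}\label{cross}
\p\Big(\max_{t\le\tau}F\ge\delta_p\Big)\le\p\big(F(0)>\delta_q\big)+4\sum_{n>p}\delta_n^{1/4}+\p\Big(\tau>0,\ \sum_{n\in\mathcal N,\ p<n\le q}w_n\le\frac{16C_0K}\alpha\Big).
\end{equation}
\end{Proposition}

\begin{proof}
\textbf{Step 1:} Membership in $\mathcal N$ depends on the whole path, so we first work with stopping times. With $\inf\emptyset=\infty$, let
\[
\mathfrak t_n=\tau\wedge\inf\{t\le\tau:F(t)\ge\delta_n\},\qquad \mathfrak s_n=\tau\wedge\inf\{t\in[\mathfrak t_n,\tau]:z_n(t)\ge\delta_n\}.
\]
The event $\Omega_n=\{F(\mathfrak t_n)\le\delta_n,\ z_n(\mathfrak t_n)\le\delta_n\}$ belongs to $\mathbb F_{\mathfrak t_n}$. For $p<n\le q$ define
\[
X_n(t)=\mathbf 1_{\Omega_n}\big(F_{\ell_n}(t)+\delta_n\big)\exp\Big(-C_0\Theta_n\int_{\mathfrak t_n}^ta\,\D s\Big),\qquad \mathfrak t_n\le t\le\mathfrak s_n .
\]
On $[\mathfrak t_n,\mathfrak s_n)$, Proposition~\ref{prop:rel} gives $B_{\ell_n}\le C_0a\Theta_n(F_{\ell_n}+\delta_n)$. Hence $s\mapsto X_n((\mathfrak t_n+s)\wedge\mathfrak s_n)$ is a nonnegative continuous local supermartingale for the filtration $(\mathbb F_{\mathfrak t_n+s})_{s\ge0}$.

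By \eqref{compare} and $\sigma_{\ell_n}\le z_n$, its initial value is at most $4\delta_n$. By Fatou's lemma it is a supermartingale. The maximal inequality shows that
\[
\Gamma_n=\Big\{\max_{[\mathfrak t_n,\mathfrak s_n]}X_n\ge\delta_n^{3/4}\Big\}\qquad\text{satisfies}\qquad\p(\Gamma_n)\le4\delta_n^{1/4}.
\]

\noindent\textbf{Step 2:} Consider a sample outside $\bigcup_{p<n\le q}\Gamma_n$ for which $F(0)\le\delta_q$ and $\max F\ge\delta_p$. Then $\tau>0$. By continuity, $F(\mathfrak t_n)=\delta_n$ for $p\le n\le q$, and $\mathfrak t_q<\dots<\mathfrak t_p\le\tau$.

If $n\in\mathcal N$ and $p<n\le q$, then $\Omega_n$ occurs and $\mathfrak s_n=\tau$. By \eqref{compare},
\[
\delta_n^{1/2}=F(\mathfrak t_{n-1})\le2\big(F_{\ell_n}(\mathfrak t_{n-1})+\delta_n\big)\le2\,\delta_n^{3/4}\exp\Big(C_0\Theta_n\int_{\mathfrak t_n}^{\mathfrak t_{n-1}}a\,\D s\Big).
\]
Taking logarithms,
\[
\int_{\mathfrak t_n}^{\mathfrak t_{n-1}}a\,\D s\ge\frac{\alpha2^n/8-\log2}{C_0\Theta_n}\ge\frac{\alpha\,w_n}{16C_0}.
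\]
The intervals $(\mathfrak t_n,\mathfrak t_{n-1})$ are disjoint and $\int_0^\tau a\,\D t\le K$. The sample therefore belongs to the last event in \eqref{cross}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:wsu} and \ref{thm:stab}}

Let $F^j$ be the relative energy of the $j$-th solution in Theorem~\ref{thm:stab}. For fixed $p<q$ with $\alpha2^p\ge16$, inequality \eqref{cross} applies for all large $j$. Its last two terms do not depend on $j$, and $F^j(0)\to0$ in probability. We let $j\to\infty$ and then $q\to\infty$. By Proposition~\ref{prop:good} the last term tends to zero, so
\[
\limsup_{j\to\infty}\p\Big(\max_{t\le\tau}F^j\ge\delta_p\Big)\le4\sum_{n>p}\delta_n^{1/4}.
\]
Both $\delta_p$ and the right side tend to zero as $p\to\infty$. Hence $\max_{t\le\tau}F^j\to0$ in probability, and Theorem~\ref{thm:stab} follows from \eqref{coercive} and \eqref{compare}.

For Theorem~\ref{thm:wsu}, apply this to a constant sequence with $\varepsilon_j=0$. We get $F=0$ on $[0,\tau]$ almost surely. All the assertions then follow from \eqref{coercive}, \eqref{compare} and Definition~\ref{def:mv}(b). \qed

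\begin{Remark}\label{literal}
The two conventions in Remark~\ref{conventions} can be dropped when $\|U\|_{W^{1,\infty}}$ is bounded by a constant on $[0,\tau)$, as it is for the stopped strong solutions in \cite{CK}. Take $\omega(r)=r$ and replace $a$ by a constant majorant. Symmetry of $\mu_C$ is then not needed. Suppose that, in place of Definition~\ref{def:mv}(b), we know only that
\[
\chi(t)=\int_0^t\big(|\mu_C|(\T^d)+|\mu_D|(\T^d)-C_*\mathcal D\big)\,\D s\le0\qquad\text{for all }t .
\]
The right side of \eqref{rel} acquires a term $C\dot\chi$. After integration by parts, its contribution to $X_n$ is at most $-C\chi(\mathfrak t_n)$. This is at most $CC_*T\delta_n$, because $\mathcal D\le F\le\delta_n$ before $\mathfrak t_n$. Only the constant $4$ in \eqref{cross} changes.
\end{Remark}

\section{Failure of Weak-Strong Uniqueness Beyond the Osgood Class}\label{S5}

In this section we write $y=x_d\in[-\frac12,\frac12)$.

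\subsection{Stochastic shear flows: proof of Theorem~\ref{thm:sharp}(a)}

Let $\mathcal X$ be the closed subspace of $\Ld$ consisting of fields that depend only on $y$. Its elements are $v=(v',v^{(d)})$, where $v'\in L^2(\T;\R^{d-1})$ and the last component $v^{(d)}$ is constant. For $g=g(y)$ one has $\PH g=(g',\int_\T g^{(d)}\,\D y)$.

Let $b$ be a bounded progressively measurable $\mathcal X$-valued process. The equation
\begin{equation}\label{frame}
\D v=b\,\D t+\sum_k\PH G_k(v)\,\D W_k,\qquad v(0)=u_0^\omega,
\end{equation}
has Lipschitz coefficients on $\mathcal X$. It therefore has a unique continuous adapted solution, with moments of all orders. Set
\[
h(t)=\int_0^tv^{(d)}\,\D s,\qquad \hat v(t,x)=v(t,y-h(t)),\qquad \hat b(t,x)=b(t,y-h(t)).
\]
Since $\hat v$ depends only on $y$, we have $\int\hat v\otimes\hat v:\nabla\varphi\,\D x=v^{(d)}(\hat v,\partial_d\varphi)$. Applying the product rule to $(v,\varphi(\cdot+he_d))$, for smooth divergence free $\varphi$, gives
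\begin{equation}\label{shifted}
\D(\hat v,\varphi)=\Big[\int\hat v\otimes\hat v:\nabla\varphi\,\D x+(\hat b,\varphi)\Big]\D t+\sum_k(G_k(\hat v),\varphi)\,\D W_k .
\end{equation}

Let $v^0$ solve \eqref{frame} with $b=0$, and let $c(t)$ be its last component. By \eqref{shifted}, $U=\hat v^0$ is a weak pathwise solution on $[0,T]$. Consider the equation in $\R^{d-1}$
\[
\D\Phi_t(\eta)=\sum_kG_k\big(\Phi_t(\eta),c(t)\big)'\,\D W_k,\qquad\Phi_0(\eta)=\eta,
\]
where the prime again selects the first $d-1$ components. By \eqref{G3}, its adapted coefficients have bounded first and second derivatives in $\eta$. By the differentiability theorem for stochastic flows \cite[Section 4.6]{Kunita}, the solution has a version for which $\Phi_t(\eta)$ and $\nabla\Phi_t(\eta)$ are almost surely jointly continuous in $(t,\eta)$.

The processes $(v^0)'$ and $\Phi_t(f(\cdot)e_1)$ solve the same Lipschitz equation in $L^2(\T;\R^{d-1})$. Hence
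\begin{equation}\label{flow}
v^0(t,y)=\big(\Phi_t(f(y)e_1),\,c(t)\big).
\end{equation}
It follows that $\sup_t[U(t)]_{C^\omega}\le2\max_{t\le T,\,|\eta|\le1}|\nabla\Phi_t(\eta)|<\infty$ almost surely. \qed

\subsection{A growing layer: proof of Theorem~\ref{thm:sharp}(b)}

From now on $\omega$ is not Osgood. Fix $\zeta\in C^\infty(\R)$ which is positive on $(-1,1)$, vanishes elsewhere, and has integral one. Put $\zeta^r(y)=r^{-1}\zeta(y/r)$ and $c_0=\min_{[-1/2,1/2]}\zeta$. The function $f$ is absolutely continuous, and it is nondecreasing on $[-\frac14,\frac14]$. Hence, for $0<r\le\frac14$,
\begin{equation}\label{gain}
\int\zeta^r\,\partial_yf\,\D y\ge\frac{2c_0\,\omega(r/2)}r\ge c_0\Theta(r).
\end{equation}
For $0<\kappa\le c_0/16$ define $r=r(t)$ by $\int_0^{r(t)}\D s/\omega(s)=\kappa t$. This is possible precisely because $\omega$ is not Osgood. We take $\kappa$ so small that $r(T)\le\frac14$. Then
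\begin{equation}\label{ode}
\dot r=\kappa\,r\,\Theta(r),\qquad r(0)=0,\qquad r(t)>0\ \text{ for }t>0 .
\end{equation}

\noindent\textbf{Step 1: The shear persists for a positive time.} Let $b^1=r^4\,\partial_y\zeta^r\,e_1$, so that $\|b^1(t)\|=Cr(t)^{5/2}$. Let $v^1$ solve \eqref{frame} with $b=b^1$. The inequalities of Doob and Gronwall give
\[
\E\sup_{s\le t}\|v^1(s)-v^0(s)\|^2\le Cr(t)^5 .
\]
For $t>0$ and $i=0,1$ put $Z^i(t)=-\big(v^i(t),\partial_y\zeta^{r(t)}e_1\big)$. Then $|Z^1-Z^0|\le Cr^{-3/2}\|v^1-v^0\|$. On $I_j=\{t:2^{-j-1}<r(t)\le2^{-j}\}$ we therefore have $\E\sup_{I_j}|Z^1-Z^0|^2\le C4^{-j}$. Summing over $j$ shows that $Z^1(t)-Z^0(t)\to0$ almost surely as $t\downarrow0$.

By \eqref{flow} and integration by parts,
\[
Z^0(t)=\int\zeta^{r}(y)\;e_1\cdot\partial_{\eta_1}\Phi_t(f(y)e_1)\;\partial_yf(y)\,\D y .
\]
The middle factor tends to $1$ as $t\downarrow0$, uniformly in $y$. By \eqref{gain}, $Z^0\ge\frac12c_0\Theta(r)$ for all small $t>0$. Since $\Theta\ge1$, the stopping time
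\[
\varsigma=T\wedge\inf\big\{t>0:\ Z^1(t)<\tfrac14c_0\Theta(r(t))\big\}
\]
is almost surely positive. By \eqref{ode} and the choice of $\kappa$,
\begin{equation}\label{budget}
\frac{\D}{\D t}r^4=4\kappa\,r^4\Theta(r)\le r^4Z^1=-(v^1,b^1)\qquad\text{on }(0,\varsigma).
\end{equation}

\noindent\textbf{Step 2: The second solution.} Let $v$ solve \eqref{frame} with $b=\mathbf 1_{\{t<\varsigma\}}b^1$. Then $v=v^1$ on $[0,\varsigma]$. With the shift $h$ associated with $v$, define
\begin{gather*}
u=\hat v,\qquad\V=\delta_u,\qquad\mathcal D=\mathbf 1_{\{t<\varsigma\}}\,r^4,\qquad\mu_D=0,\\
\mu_C=\mathcal D\,\zeta^r(y-h)\,(e_1-e_d)\otimes(e_1-e_d)\,\D x .
\end{gather*}
The measure $\mu_C$ is symmetric and nonnegative, with $|\mu_C|(\T^d)=2\mathcal D$. The field $\partial_y\zeta^r(y-h)\,e_d$ is a gradient, so for divergence free $\varphi$,
\[
\int\nabla\varphi:\D\mu_C=\mathcal D\int\partial_y\zeta^r(y-h)\,(e_1-e_d)\cdot\varphi\,\D x=(\hat b,\varphi).
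\]
By \eqref{shifted}, Definition~\ref{def:mv}(c) holds with $M=\sum_k\int\PH G_k(u)\,\D W_k$.

Take $N=\sum_k\int(u,G_k(u))\,\D W_k$. It\^o's formula for \eqref{frame} and translation invariance give
\[
\tfrac12\|u(t)\|^2+\mathcal D(t)-\mathcal E(t)=\int_0^{t\wedge\varsigma}(v^1,b^1)\,\D s+\mathcal D(t).
\]
The right side vanishes at $t=0$. It is nonincreasing on $(0,\varsigma)$ by \eqref{budget}, jumps down at $\varsigma$, and is constant afterwards. This proves \eqref{energyineq}, and also the energy inequality between any two times.

Finally, suppose that $u=U$ on $[0,t]$ on an event of positive probability. On that event the last components agree, hence so do the shifts, and $v=v^0$ on $[0,t]$. By locality, the stochastic integrals in \eqref{frame} agree there too. Thus $\int_0^{s\wedge\varsigma}b^1\,\D s'=0$ for all $s\le t$. This is impossible, since $\varsigma>0$ and $b^1(s)\ne0$ for $s>0$. \qed

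\subsection{Weak solutions: proof of Theorem~\ref{thm:sharp}(c)}

We use the subsolution criterion of De Lellis and Sz\'ekelyhidi \cite{DS}, in the form given in \cite[Theorem 6]{BSW}.

\begin{Lemma}[Subsolution criterion]\label{subsol}
Let $\bar v,\bar S,\bar q,\bar e$ be bounded on $\T^d\times(0,T')$, with $\bar S$ symmetric and traceless, $\bar e\ge0$, and
\[
\partial_t\bar v+\Div\bar S+\nabla\bar q=0,\qquad\Div\bar v=0,\qquad\bar v(t)\rightharpoonup v_0\ \text{ in }L^2\text{ as }t\downarrow0 .
\]
Suppose that they are continuous on a subdomain $\mathcal O$, and that the matrix $\frac2d\bar e\,I-\bar v\otimes\bar v+\bar S$ is positive definite on $\mathcal O$ and vanishes a.e.\ outside $\mathcal O$. Then the deterministic Euler equations have infinitely many weak solutions $v$ with datum $v_0$ such that $\frac12|v|^2=\bar e$ a.e., and $v=\bar v$ a.e.\ outside $\mathcal O$.
\end{Lemma}

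\noindent\textbf{Step 1: The deterministic equation.} Let $r$ be as in \eqref{ode}, extended by $r(t)=r(T)$ for $t\ge T$. Put
\[
\psi(t,y)=\kappa\,r^3\zeta^r(y),\qquad\bar v=(f+\partial_y\psi)\,e_1 .
\]
By \eqref{gain} and \eqref{ode}, for $0<t<T$,
\[
\int\psi\,\partial_yf\,\D y\ge c_0\kappa\,r^3\Theta(r),\qquad\int|\partial_y\psi|^2\,\D y\le C\kappa^2r^3,\qquad\int|\partial_t\psi|\,\D y\le C\kappa^2r^3\Theta(r),
\]
where $C$ depends only on $\zeta$. After decreasing $\kappa$, the quantity
\[
Q(t)=\int\Big(\psi\,\partial_yf-\frac12|\partial_y\psi|^2-\frac d2|\partial_t\psi|\Big)\D y=\frac12\|u_0^\omega\|^2-\frac12\|\bar v(t)\|^2-\frac d2\int|\partial_t\psi|\,\D y
\]
is positive on $(0,T)$. It is also continuous there, and at most $Cr^2$.

Set $\varrho=|\partial_t\psi|+\frac2dQ\,\zeta^r$ for $0<t<T$, and $\varrho=0$ for $t\ge T$. Define
\begin{gather*}
\mathcal R=\varrho I-\partial_t\psi\,(e_1\otimes e_d+e_d\otimes e_1),\qquad\bar e=\tfrac12|\bar v|^2+\tfrac d2\varrho,\\
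\bar S=\bar v\otimes\bar v+\mathcal R-\tfrac2d\bar e\,I,\qquad\bar q=\tfrac1d|\bar v|^2 .
\end{gather*}
These fields are bounded, $\bar S$ is traceless, and
\[
\Div\bar S+\nabla\bar q=-\partial_y\partial_t\psi\,e_1=-\partial_t\bar v .
\]
On $\mathcal O=\{0<t<T,\ |y|<r(t)\}$ they are continuous and $\varrho>|\partial_t\psi|$, so $\mathcal R$ is positive definite. Outside $\mathcal O$ we have $\mathcal R=0$ almost everywhere.

Lemma~\ref{subsol} with $T'=2T$ gives infinitely many bounded weak solutions $v$ with datum $u_0^\omega$, which we take weakly continuous in time. For $t>T$ they all equal the steady shear flow $\bar v(T)$, so they extend to $[0,\infty)$. For a.e.\ $t$ their energy is $\mathsf e(t)=\int\bar e\,\D x$. By the definition of $Q$, this equals $\frac12\|u_0^\omega\|^2$ for $t<T$, and it equals the constant $\frac12\|\bar v(T)\|^2\le\frac12\|u_0^\omega\|^2$ for $t\ge T$.

\smallskip
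\noindent\textbf{Step 2: Linear noise.} We use the usual exponential transformation (cf.\ \cite{GV}) together with a change of time. Let
\[
\Xi(t)=\exp\Big(\sum_k\gamma_kW_k(t)-\frac t2\sum_k\gamma_k^2\Big),\qquad\theta(t)=\int_0^t\Xi\,\D s,\qquad u(t)=\Xi(t)\,v(\theta(t)).
\]
The process $u$ is adapted, weakly continuous and almost surely bounded. We have $\D\Xi=\Xi\sum_k\gamma_k\,\D W_k$ and
\[
\D\big(v(\theta),\varphi\big)=\Xi\int v(\theta)\otimes v(\theta):\nabla\varphi\,\D x\,\D t .
\]
The product rule shows that $(u,T)$ is a weak pathwise solution with datum $u_0^\omega$.

Since $\theta$ is a $C^1$ diffeomorphism onto its image, $\frac12\|u\|^2=\Xi^2\,\mathsf e(\theta)$ for a.e.\ $t$. Moreover
\[
\D\big(\Xi^2\mathsf e(\theta)\big)=\frac12\sum_k\|\gamma_ku\|^2\,\D t+\sum_k(u,\gamma_ku)\,\D W_k+\Xi^2\,\D\mathsf e(\theta),
\]
and the last term is nonpositive because $\mathsf e$ is nonincreasing. This is the energy inequality.

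Distinct solutions $v$ differ on $(0,T)$. Since $\E\,\theta(T)=T$, the event $\{\theta(T)\ge T\}$ has positive probability. Hence distinct $v$ give distinct $u$, and the proof is complete. \qed

\end{document}
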